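\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{G}_2}
\newcommand{\tg}{\tilde g}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\tM}{\tilde M}
\newcommand{\vr}{\varrho}
\newcommand{\del}{\partial}
\newcommand{\w}{\wedge}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Explicit ambient metrics with holonomy $\mathbf{G}_2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson, Leistner and Nurowski showed that the Fefferman-Graham equations of the conformal structures defined by $z'=(y'')^2+f(x,y,y')+h(x,y)z$ reduce to a linear system, and obtained from it a large class of metrics with holonomy equal to the split group $\G$. We give a short proof of their theorem that is carried out entirely by hand. It needs four exterior derivatives and three Hessians. The holonomy is found by a dimension count, which also gives a more general criterion for it to be all of $\G$.
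\end{abstract}
\maketitle

\section{Introduction}

Let $g_0$ be a semi-Riemannian metric on a manifold $M$. By an \emph{ambient metric} for $g_0$ we mean a Ricci-flat metric
\begin{equation}\label{ambient}
\tg=2\,dt\,d(\vr t)+t^2g_\vr ,\qquad t>0,
\end{equation}
in which $g_\vr$ is a family of metrics on $M$ passing through $g_0$ at $\vr=0$. In odd dimensions, $g_0$ determines the Taylor series of $g_\vr$ in $\vr$ \cite{FG}. The equations for $g_\vr$ are non-linear, and they can seldom be solved explicitly.

An important exception comes from the conformal structures of signature $(3,2)$ that Nurowski \cite{N1} attached to generic rank $2$ distributions in dimension $5$. In coordinates $(x,y,p,q,z)$, take the distribution spanned by $\del_q$ and $\del_x+p\del_y+q\del_p+F\del_z$, where
\[F=q^2+f(x,y,p)+h(x,y)z\]
with $f$ and $h$ smooth. Write $h'=h_x+ph_y$. The metric used in \cite{ALN} to represent the conformal class is $g_0=2\theta^1\theta^5-2\theta^2\theta^4+(\theta^3)^2$, where
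\begin{gather*}
\theta^1=dy-p\,dx,\quad \theta^2=dz-F\,dx-\tfrac{\sqrt2}{2}q\,\theta^3,\quad
\theta^3=2\sqrt2\,(dp-q\,dx),\quad \theta^4=3\,dx,\\
\theta^5=\tfrac{\sqrt2}{2}h\,\theta^3-6\,dq+3(2hq+f_p)\,dx+\tfrac1{10}(9f_{pp}+4h^2-6h')\,\theta^1 .
\end{gather*}
The ansatz of Anderson, Leistner and Nurowski \cite{ALN} is
\begin{equation}\label{ansatz}
g_\vr=g_0+A\,(\theta^1)^2+2B\,\theta^1\theta^4+C\,(\theta^4)^2,
\end{equation}
with smooth functions $A,B,C$ of $(x,y,p,\vr)$. Their equations become homogeneous in the shifted unknowns
\begin{equation}\label{abc}
a=A+\tfrac95f_{pp},\quad b=B+f_p+\tfrac3{20}\vr h_y,\quad
c=C+\tfrac23f+\vr\big(\tfrac1{15}h'-\tfrac2{45}h^2\big).
\end{equation}
Throughout, $\G\subset\mathbf{SO}(4,3)$ is the split real form.

\begin{theorem}\label{main}
Let $\tg$ be defined by \eqref{ambient} and \eqref{ansatz} on a connected open set $\tM\subset\R^7$, and let $L=2\vr\,\del_\vr^2-3\del_\vr-\frac18\del_p^2$.
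\begin{enumerate}
\item The metric $\tg$ is Ricci-flat if and only if
\begin{equation}\label{second}
La=0,\qquad Lb=-\tfrac1{36}a_p,\qquad Lc=\tfrac1{324}a-\tfrac1{18}b_p .
\end{equation}
\item The $3$-form $\Upsilon$ in \eqref{ups} below is parallel if and only if
\begin{equation}\label{first}
\begin{aligned}
9b_p&=5a-2\vr a_\vr, &\qquad 72b_\vr&=-a_p,\\
648c_\vr&=a-9b_p, & 324c_p&=216b+\vr a_p .
\end{aligned}
\end{equation}
In that case \eqref{second} holds and the holonomy of $\tg$ is contained in $\G$.
\item Exactly one formal power series in $\vr$ solves \eqref{second} with $A=B=C=0$ at $\vr=0$. It is
\begin{gather}\label{series}
(a,b,c)=\sum_{k\ge0}\vr^k\big(a_k\,\del_p^{2k+2}f,\ b_k\,\del_p^{2k+1}f,\ c_k\,\del_p^{2k}f\big),\\
a_k=\frac{3(2k-1)(2k-3)}{5\cdot4^k\,(2k)!},\qquad b_k=\frac{5-2k}{9}\,a_k,\qquad c_k=\frac{6-2k}{9}\,b_k,\notag
\end{gather}
and it also solves \eqref{first}. For analytic $f$ it converges near $\vr=0$ and gives the only ambient metric for $g_0$ that is analytic in $\vr$.
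\item Suppose that \eqref{first} holds, and that at some point of $\tM$
\[A_\vr\neq0\qquad\text{or}\qquad B_\vr\,(3B_\vr+2h_y)\neq0 .\]
Then the holonomy of $\tg$ is equal to $\G$.
\end{enumerate}
For {\rm(i)} and {\rm(ii)} it suffices that $A,B,C$ are twice differentiable.
\end{theorem}

Inserting \eqref{abc} turns \eqref{second}, \eqref{first} and \eqref{series} into the two systems and the series of \cite{ALN}. For instance, $La=0$ reads $LA=\frac9{40}f_{pppp}$. So Theorem~\ref{main} contains Theorems 3.1--3.5 of \cite{ALN}, which form the main result of that paper. The second alternative in (iv) is an addition. We do not treat the other two families studied there, pp-waves and rank $3$ distributions.

The first explicit ambient metrics in this family were found by Nurowski \cite{N2}, for constant $h$ and a polynomial $f(p)$ of degree at most $6$. Leistner and Nurowski \cite{LN} determined their holonomy by using Berger's list and excluding invariant subspaces case by case. Graham and Willse \cite{GW} proved that the analytic ambient metric of any analytic generic distribution has holonomy contained in $\G$. In \cite{ALN}, where many calculations were done in Maple, the Ricci tensor and $\tn\Upsilon$ are computed directly. Equality with $\G$ is then deduced from fourteen identities for the curvature and its derivatives in a basis of $\mathfrak g_2$. A general study of linear Fefferman-Graham equations followed in \cite{ALLN}. We use none of these results.

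Our proof has three steps, and none requires the full Levi-Civita connection.

First, in a suitable co-frame the equations $d\Upsilon=0$ and $d{*}\Upsilon=0$ collapse to three scalar equations. Here we describe $\Upsilon$ by one $1$-form and three $2$-forms evolving on $M$, as Conti and Salamon \cite{CS} do for $\mathbf{SU}(3)$-structures.

Secondly, the Ricci tensor is an affine function of $(a,b,c)$. This is the familiar linearity of Kerr-Schild metrics \cite{GG,X}. The constant term need not be computed, because $a=b=c=0$ is Ricci-flat by the first step.

Thirdly, as in \cite{ALN}, we differentiate the curvature form $dx\w dy$. We do so along a single vector field, for which $dx$ is a cyclic vector in the sense of linear ODEs. A positivity argument then gives ten independent elements of the holonomy algebra, which is too many for a proper subalgebra of $\mathfrak g_2$. This count is modelled on the action of a principal nilpotent element \cite{K}.

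\section{The conformal structures and the ansatz}

\subsection{Conventions and quoted results}
Juxtaposition of $1$-forms is the symmetric product $\alpha\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$. We write $e^{ijk}=e^i\w e^j\w e^k$, and a dot denotes $\del_\vr$. We rely on four standard facts.

\smallskip\noindent(F1) For a co-frame $e^1,\dots,e^7$ let
\begin{equation}\label{ups}
\begin{aligned}
\tg&=2e^1e^7+2e^2e^6+2e^3e^5+(e^4)^2,\\
\Upsilon&=2e^{123}-e^{147}-e^{246}-e^{345}+e^{567}.
\end{aligned}
\end{equation}
The stabilizer of $\Upsilon$ is the connected group $\G\subset\mathbf{SO}(\tg)$. The form $\Upsilon$ is parallel if and only if it is closed and co-closed, and then $\tg$ is Ricci-flat. See \cite{FeG,Bo}, and \cite{Br} for the split form.

\smallskip\noindent(F2) For $\dim M=n$, the only components of the Ricci tensor of \eqref{ambient} that can be non-zero are \cite[(3.17)]{FG}
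\begin{align*}
\tilde R_{ij}&=\vr\ddot g_{ij}-\vr g^{kl}\dot g_{ik}\dot g_{jl}+\tfrac12g^{kl}\dot g_{kl}(\vr\dot g_{ij}-g_{ij})-(\tfrac n2-1)\dot g_{ij}+R_{ij},\\
\tilde R_{i\vr}&=\tfrac12g^{kl}(\nabla_k\dot g_{il}-\nabla_i\dot g_{kl}),\qquad
\tilde R_{\vr\vr}=-\tfrac12g^{kl}\ddot g_{kl}+\tfrac14g^{kl}g^{ij}\dot g_{ki}\dot g_{lj}.
\end{align*}
Here $\nabla$ and $R_{ij}$ belong to $g=g_\vr$. For odd $n$, the vanishing of these components determines the Taylor series of $g_\vr$ from $g_0$ \cite[Chapter 3]{FG}.

\smallskip\noindent(F3) The holonomy algebras at the points of a connected manifold form a parallel subbundle of $\Lambda^2T^*$, and it contains the values of the curvature \cite[Chapter II]{KN}.

\smallskip\noindent(F4) A proper subalgebra of $\mathfrak g_2$ has dimension at most $9$. Indeed, over $\mathbb C$ the maximal ones are two parabolics of dimension $9$, $\mathfrak{sl}_3$, $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ and the principal $\mathfrak{sl}_2$; see \cite{D,M}.

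\subsection{An adapted co-frame}
Put $\theta=\theta^1$, $\pi=dp-q\,dx$ and $\chi=dq-hq\,dx$. For functions $m,v,w$ of $(x,y,p)$ define
\begin{gather*}
\eta=\pi+h\theta,\qquad \kappa=\chi+h\pi+(h'+m)\theta+v\,dx,\\
\zeta=dz-2q\pi-(q^2+hz-w)\,dx ,
\end{gather*}
and let $\cG$ be the set of all metrics
\begin{equation}\label{g}
g=8\eta^2-12\,\theta\kappa-6\,dx\,\zeta .
\end{equation}
Let $\cS$ be the space of symmetric $2$-tensors in $dx,dy$ with coefficients depending on $(x,y,p)$. The unknowns enter $g$ as $-12m(\theta^1)^2-12v\,\theta\,dx-6w\,dx^2$. Hence $\cG$ is an affine space over $\cS$.

\begin{lemma}\label{lem-frame}
Let $\mu=\frac35h^2-\frac9{10}h'$. The metric $g_\vr$ in \eqref{ansatz} is the element of $\cG$ with
\begin{equation}\label{mvw}
m=\mu-\tfrac1{12}a,\qquad v=-\tfrac12b-\tfrac1{12}\vr\mu_p,\qquad w=-\tfrac32c-\tfrac19\vr\mu .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{abc}, $v=-\frac12(B+f_p)$ and $w=-f-\frac32C$, so that $\zeta=\theta^2-\frac32C\,dx$. Expanding \eqref{ansatz} gives
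\[g_\vr=8\pi^2+4h\,\theta\pi-12\,\theta\chi-6\,dx\,\zeta-12v\,\theta\,dx+\big(a+\tfrac45h^2-\tfrac65h'\big)(\theta^1)^2 .\]
Expanding \eqref{g} gives the same expression with last coefficient $8h^2-12h'-12m$. The two coefficients agree for $m$ as in \eqref{mvw}.
\end{proof}

\subsection{Three Hessians}
For $g\in\cG$ we read off from \eqref{g} that
\begin{equation}\label{sharp}
dx^\sharp=-\tfrac13\del_z,\qquad\theta^\sharp=-\tfrac16\del_q,\qquad\eta^\sharp=\tfrac18(\del_p-h\del_q+2q\del_z).
\end{equation}
So the only non-zero inner product among $dx,dy,dp$ is $|dp|^2=\frac18$.

For $\phi=\phi(x,y,p)$ the gradient has the form $\frac18\phi_p\del_p+r_1\del_q+r_2\del_z$, with $r_1$ independent of $q$ and $r_2$ independent of $z$. The determinant of $g$ is constant in our coordinates, and therefore
\begin{equation}\label{lap}
\Delta\phi=\tfrac18\phi_{pp}.
\end{equation}

\begin{lemma}\label{lem-hess}
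Every $g\in\cG$ satisfies
\[\nabla dx=-h\,dx^2,\qquad\nabla dy=\big(\tfrac43dp-\tfrac13q\,dx-\tfrac23h\theta-ph\,dx\big)\,dx .\]
For the metric $\tg$ of Theorem~\ref{main} and $u\in\{x,y\}$,
\[\tn dt=\tfrac t2\,\dot g,\qquad\tn du=\nabla du-\tfrac2t\,dt\,du .\]
\end{lemma}

\begin{proof}
The symmetric part of $\nabla\alpha$ is $\frac12\cL_{\alpha^\sharp}g$. Among $dx,\theta,\eta,\kappa,\zeta$, the derivative $\cL_{\del_z}$ affects only $\zeta$, which it sends to $-h\,dx$. The derivative $\cL_{\del_q}$ sends these five forms to $0,0,-dx,-2h\,dx,-2\pi$. Thus
\[\cL_{\del_z}g=6h\,dx^2,\qquad\cL_{\del_q}g=(8h\theta-4\pi)\,dx.\]
With \eqref{sharp} and $dy=\theta+p\,dx$ this gives the first line. The second follows in the same way, since the $\tg$-gradients of $t$ and $u$ are $t^{-1}\del_\vr$ and $t^{-2}du^\sharp$.
\end{proof}

\section{The parallel $3$-form and the first order system}

By Lemma~\ref{lem-frame}, $\tg$ has the form \eqref{ups} in the co-frame
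\[(e^1,\dots,e^7)=\Big(9\sqrt2\,dt,\ \ t\theta,\ \ -t\zeta,\ \ 2\sqrt2\,t\eta,\ \ 3t\,dx,\ \ -6t\kappa,\ \ \tfrac{\sqrt2}{18}\,d(\vr t)\Big).\]
This co-frame defines the $3$-form $\Upsilon$ of Theorem~\ref{main}. We will express $\Upsilon$ through $\eta$ and the following $\vr$-dependent $2$-forms on $M$:
\[\Omega_1=18\,\theta\w\zeta,\qquad\Omega_2=dx\w\kappa,\qquad\Omega_3=3\,dx\w\zeta-6\,\theta\w\kappa .\]
We also write $\nu=dx\w dy=dx\w\theta$. On these forms, $d$ is taken at fixed $\vr$.

\begin{lemma}\label{lem-d}
We have $\dot\eta=0$, $\dot\Omega_1=-18\dot w\,\nu$, $\dot\Omega_2=\dot m\,\nu$, and
\begin{align*}
d\eta&=\Omega_2-m\nu, & d\Omega_1&=\eta\w\big({-6}\Omega_3+18(2v-w_p)\nu\big),\\
d\Omega_2&=m_p\,\eta\w\nu, & d\Omega_3&=\eta\w\big(12\Omega_2+(6v_p-12m+20\mu)\nu\big).
\end{align*}
\end{lemma}

\begin{proof}
The $\vr$-derivatives are immediate. We have $dh=h'dx+h_y\theta$ and
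\[d\theta=dx\w\pi,\quad d\pi=dx\w\chi,\quad d\chi\equiv h\,dx\w\chi,\quad d\zeta\equiv2\pi\w\chi+dx\w(h\zeta-w_p\pi),\]
where $\equiv$ ignores multiples of $\nu$. These multiples do not matter, because $d\chi$ and $d\zeta$ will only be wedged with $dx$ or $\theta$.

First, $d\eta=dx\w(\chi+h\pi+h'\theta)=\Omega_2-m\nu$. Applying $d$ to this identity gives $d\Omega_2$. Next, using $\theta\w\kappa=\theta\w(\chi+h\pi)-v\nu$ for the last line,
\begin{align*}
d(\theta\w\zeta)&=dx\w\eta\w\zeta+2\,\eta\w\theta\w\chi-w_p\,\eta\w\nu,\\
d(dx\w\zeta)&=-2\,dx\w\pi\w\chi,\\
d(\theta\w\kappa)&=dx\w(\pi+2h\theta)\w\chi+(h'-v_p)\,\eta\w\nu .
\end{align*}
The last two lines combine to $d\Omega_3=12\,\eta\w dx\w\chi+6(v_p-h')\,\eta\w\nu$. It remains to eliminate $\chi$ by
\[\eta\w\theta\w\chi=\eta\w(\theta\w\kappa+v\nu),\qquad\eta\w dx\w\chi=\eta\w\big(\Omega_2-(m+h'-h^2)\nu\big).\qedhere\]
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem~\ref{main}(ii)]
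Let
\[\omega=e^{17}+e^{26}+e^{35}=t\,dt\w d\vr+t^2\Omega_3,\]
so that $\Upsilon=e^4\w\omega+2e^{123}+e^{567}$. For the volume form $\frac16e^4\w\omega^3$, the Hodge star sends $e^4\w\omega$, $e^{123}$, $e^{567}$ to $-\frac12\omega^2$, $-e^4\w e^{123}$, $e^4\w e^{567}$. Since $2e^{123}=-\sqrt2\,t^2dt\w\Omega_1$ and $e^{567}=-\sqrt2\,t^2d(\vr t)\w\Omega_2$, we obtain
\begin{align*}
-\tfrac1{\sqrt2}\Upsilon&=t^2dt\w(\Omega_1+\vr\Omega_2-2\,d\vr\w\eta)+t^3(d\vr\w\Omega_2-2\,\eta\w\Omega_3),\\
-{*}\Upsilon&=t^3dt\w\big(d\vr\w\Omega_3+4\,\eta\w(\Omega_1-\vr\Omega_2)\big)+t^4\big(\tfrac12\Omega_3\w\Omega_3-4\,d\vr\w\eta\w\Omega_2\big).
\end{align*}
If $\alpha$ and $\beta$ are forms on $M\times\R$, then $t^{k-1}dt\w\alpha+t^k\beta$, with $k\ne0$, is closed exactly when the exterior derivative of $\alpha$ is $k\beta$. Separating the terms with and without $d\vr$, we see from (F1) that $\Upsilon$ is parallel if and only if
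\begin{align*}
2\,d\eta&=2\Omega_2-\dot\Omega_1-\vr\dot\Omega_2,\\
d\Omega_1+\vr\,d\Omega_2&=-6\,\eta\w\Omega_3,\\
d\Omega_3&=4\,\eta\w(3\Omega_2+\dot\Omega_1-\vr\dot\Omega_2),\\
2\,d\big(\eta\w(\Omega_1-\vr\Omega_2)\big)&=\Omega_3\w\Omega_3 .
\end{align*}
By Lemma~\ref{lem-d} the fourth equation always holds, both sides being $2\,\Omega_1\w\Omega_2$. The first three become
\[18\dot w=\vr\dot m-2m,\qquad18(w_p-2v)=\vr m_p,\qquad72\dot w+4\vr\dot m=12m-6v_p-20\mu .\]
When we substitute \eqref{mvw}, all terms in $\mu$ cancel because $\dot\mu=\mu_{pp}=0$. We are left with
\begin{equation}\label{three}
324\dot c=\vr\dot a-2a,\qquad324c_p=216b+\vr a_p,\qquad324\dot c=3a-9b_p-\vr\dot a .
\end{equation}
The middle equation is the fourth of \eqref{first}. The difference and the sum of the outer ones are the first and the third of \eqref{first}. The second of \eqref{first} follows by computing $\dot c_p$ from the first two equations in \eqref{three}. Hence \eqref{three} and \eqref{first} are equivalent.
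\end{proof}

\begin{remark}
The form $\Upsilon$ is the one in \cite[Theorem 3.4]{ALN}. With $s=\sqrt2\,h$, the co-frame used there is
\begin{gather*}
\omega^1=e^1+se^5,\quad t\omega^2=e^2,\quad \omega^3/t=e^3-se^7,\quad\omega^4=e^4-2se^2,\\
t\omega^5=e^5,\quad\omega^6/t=e^6+2se^4-2s^2e^2,\quad\omega^7=e^7,
\end{gather*}
and replacing $e^i$ by $\omega^i$ leaves both tensors in \eqref{ups} unchanged. (We read the coefficient of $A\theta^1$ in their $\omega^6$ as $\frac12t^2$, as their formula for the metric requires.)
\end{remark}

\section{The Fefferman-Graham equations and their solutions}

\subsection{Linearity}
Let $D$ be the derivation on symmetric tensors in $dx,dy$ with
\[D\phi=\phi_p,\qquad D(dx)=0,\qquad D(dy)=\tfrac23\,dx .\]

\begin{lemma}\label{lem-ric}
Let $g\in\cG$ and $S\in\cS$. Then $S$ is divergence free and
\[Ric(g+S)=Ric(g)-\tfrac1{16}D^2S .\]
\end{lemma}

\begin{proof}
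The line $g+\varepsilon S$ stays in $\cG$, and $D$ does not depend on $g$. So it suffices to show that the first variation of $Ric$ in the direction $S$ equals $-\frac1{16}D^2S$ at every $g\in\cG$. By linearity we may take $S=\phi\,du^2$, with $u=y+\lambda x$ and $\lambda\in\{0,\pm1\}$.

Write $u_i$ and $\phi_i$ for the differentials, and let $H=\nabla du$. By Lemma~\ref{lem-hess},
\[H=\beta\,dx,\qquad \beta=\tfrac43dp-\tfrac13q\,dx+(\text{terms in $dx,dy$ free of $q$ and $z$}).\]
The gradient of $u$ is $U=-\frac16\del_q-\frac13(p+\lambda)\del_z$. Hence $u^lu_l$, $u^l\phi_l$, $u^lH_{lj}$ and $H^l{}_l$ all vanish, and $S$ is trace free and divergence free. The variation of the connection is
\[\delta\Gamma^l_{ij}=u^l\big(\phi H_{ij}+u_{(i}\phi_{j)}\big)-\tfrac12\phi^lu_iu_j,\qquad \delta\Gamma^l_{lj}=0 .\]
Differentiating $u^l\phi_l=0$ gives $u^l\nabla_l\phi_j=-H_{jl}\phi^l$. Therefore
\[\delta R_{ij}=\nabla_l\,\delta\Gamma^l_{ij}=\phi\,(\nabla_UH)_{ij}-2u_{(i}H_{j)l}\phi^l-\tfrac12\Delta\phi\;u_iu_j .\]
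Let $H^2$ denote $H_{il}H^l{}_j$. From the form of $\beta$ and $|dp|^2=\frac18$ we get
\[\cL_UH=\tfrac1{18}dx^2,\qquad H^2=\tfrac14|\beta|^2dx^2=\tfrac1{18}dx^2,\qquad H(d\phi^\sharp,\cdot)=\tfrac1{12}\phi_p\,dx .\]
Thus $\nabla_UH=\cL_UH-2H^2=-\frac1{18}dx^2$. Together with \eqref{lap} this yields
\[\delta Ric=-\tfrac1{16}\big(\phi_{pp}\,du^2+\tfrac83\phi_p\,du\,dx+\tfrac89\phi\,dx^2\big)=-\tfrac1{16}D^2(\phi\,du^2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i) and of the rest of (ii)]
The tensors $\dot g$ and $\ddot g$ lie in $\cS$. Elements of $\cS$ are trace free and divergence free, and any contraction of two of them vanishes. So (F2) reduces to
\[Ric(\tg)=\vr\ddot g-\tfrac32\dot g+Ric(g_\vr).\]
Let $g^*_\vr\in\cG$ be the family given by \eqref{mvw} with $a=b=c=0$. It satisfies \eqref{first}. By the previous section and (F1), the right hand side above vanishes for $g^*_\vr$. By \eqref{mvw},
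\[S:=g_\vr-g^*_\vr=a\,(\theta^1)^2+2b\,\theta^1\theta^4+c\,(\theta^4)^2 ,\]
and Lemma~\ref{lem-ric} gives
\begin{equation}\label{S}
2\,Ric(\tg)=2\vr\ddot S-3\dot S-\tfrac18D^2S .
\end{equation}
Since $D\theta^1=-\frac19\theta^4$ and $D\theta^4=0$, the operator $D^2$ sends the coefficients $(a,b,c)$ to
\[\big(a_{pp},\ \ b_{pp}-\tfrac29a_p,\ \ c_{pp}-\tfrac49b_p+\tfrac2{81}a\big).\]
Hence $Ric(\tg)=0$ is the system \eqref{second}, which proves (i).

If \eqref{first} holds, then $\Upsilon$ is parallel. By (F1) the holonomy lies in $\G$ and $\tg$ is Ricci-flat, so \eqref{second} holds. No more than two derivatives of $A,B,C$ have been used.
\end{proof}

\subsection{Power series solutions}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
By \eqref{S}, a series $S=\sum S_k\vr^k$ solves \eqref{second} exactly when
\begin{equation}\label{rec}
8k(2k-5)\,S_k=D^2S_{k-1}.
\end{equation}
So there is one solution for each $S_0$. As $(a_0,b_0,c_0)=(\frac95,1,\frac23)$, the series \eqref{series} has $A=B=C=0$ at $\vr=0$.

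For this series, the four equations \eqref{first} read
\begin{align*}
9b_k&=(5-2k)a_k,&72(k+1)b_{k+1}&=-a_k,\\
648(k+1)c_{k+1}&=a_k-9b_k,&324c_k&=216b_k+a_{k-1},
\end{align*}
with $a_{-1}=0$. The first is the definition of $b_k$. The second then says that $8(k+1)(2k-3)a_{k+1}=a_k$, which is clear from the formula for $a_k$. The last two follow from these and the definition of $c_k$.

In each equation of \eqref{second}, the coefficient of $\vr^k$ is a universal constant times a single $p$-derivative of $f$. For $f=p^N$ the series is finite, so it solves \eqref{second} by (ii). Taking $N$ large shows that all these constants vanish. Hence \eqref{series} solves \eqref{second} for every $f$.

If $f$ is analytic, then locally $|\del_p^jf|\le K\,j!\,R^{-j}$, and the series converges for $|\vr|<4R^2$. Uniqueness among all ambient metrics analytic in $\vr$ is part of (F2).
\end{proof}

\begin{remark}
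The recursion \eqref{rec} also holds for half-integer $k$, where its only zero is $k=\frac52$. So the general formal solution in powers of $\vr^{1/2}$ is obtained by adding to $S$ the series
\[\vr^{5/2}\sum_{k\ge0}\frac{\vr^k\,D^{2k}T}{8^k\,k!\,\prod_{i=1}^k(2i+5)},\qquad T\in\cS .\]
These are the non-smooth solutions of \cite[Theorem 3.6]{ALN}.
\end{remark}

\section{On the holonomy of the ambient metrics}

\subsection{A dimension count}

\begin{lemma}\label{lem-count}
On a $7$-dimensional semi-Riemannian manifold, let $Z$ be a vector field, $\xi_0$ a $1$-form, and $\xi_k=\nabla_Z^k\xi_0$. Assume that $\xi_0,\xi_1,\xi_2$ are null and mutually orthogonal, and that $\xi_3$ is orthogonal to them and nowhere null. Let
\[\sigma=\xi_0\w(r_1\xi_1+r_2\xi_2)\]
with functions $r_1,r_2$, where $r_2$ has no zeros. Then $\sigma,\nabla_Z\sigma,\dots,\nabla_Z^9\sigma$ are linearly independent at each point.
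\end{lemma}

\begin{proof}
The products $G_{ij}=\langle\xi_i,\xi_j\rangle$ satisfy $G_{i+1,j}+G_{i,j+1}=Z(G_{ij})$. So if the $G_{ij}$ with $i+j=n-1$ vanish, those with $i+j=n$ agree up to sign. For each $n\le5$ one of them vanishes by assumption. By induction $G_{ij}=0$ for $i+j\le5$, and then $G_{ij}=\pm G_{33}\neq0$ for $i+j=6$. Hence $\xi_0,\dots,\xi_6$ is a co-frame.

Give the basis element $\xi_i\w\xi_j$, $0\le i<j\le6$, the weight $i+j$. Then $\nabla_Z$ raises weights by at most one. The part that raises them is the linear map
\[N(\xi_i\w\xi_j)=\xi_{i+1}\w\xi_j+\xi_i\w\xi_{j+1},\]
in which $\xi_7$ is to be read as $0$. Thus $\nabla_Z^k\sigma$ equals $r_2N^k(\xi_0\w\xi_2)$, of weight $k+2$, plus terms of lower weight.

The matrix of $N$ has non-negative entries, so no cancellation occurs in $N^k(\xi_0\w\xi_2)$. The only basis element killed by $N$ is $\xi_5\w\xi_6$, of weight $11$. Therefore $N^k(\xi_0\w\xi_2)\ne0$ for $k\le9$. The ten forms have distinct top weights, so they are independent.
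\end{proof}

\subsection{Holonomy equal to $\G$}

\begin{proof}[Proof of Theorem~\ref{main}(iv)]
We work near the given point. There neither $(A_\vr,B_\vr)$ nor $(A_\vr,3B_\vr+2h_y)$ is zero.

We first show that $\nu=dx\w dy$ lies in the holonomy algebra. Put $\tau=dt/t$. Lemma~\ref{lem-hess} says that
\[\tn dx=-(h\,dx+\tau)\otimes dx-dx\otimes\tau,\qquad\tn\tau=\tfrac12\dot g-\tau\otimes\tau .\]
Take the covariant exterior derivative of the first equation. The terms containing $\tau$ cancel, and for the curvature $\tilde R$ we find
\[\tilde R\,dx=h_y\,\nu\otimes dx+\tfrac12\,dx\w\dot g=\tfrac12\,\nu\otimes\big(A_\vr\,\theta+(3B_\vr+2h_y)\,dx\big).\]
The $1$-form in brackets is non-zero. By pair symmetry, $\tilde R(\operatorname{grad}x,W)$ is a non-zero multiple of $\nu$ for a suitable vector $W$. By (F3), $\nu$ and all its covariant derivatives along vector fields take values in the holonomy algebra.

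Now choose a constant $\lambda$ such that $\ell=A_\vr(\lambda-p)+3B_\vr$ is non-zero near the point. Let $Z=\del_x+\lambda\del_y$ and $\xi_0=dx$. Since $\dot g(Z,\cdot)\equiv\ell\,dy$ modulo $dx$, Lemma~\ref{lem-hess} gives
\begin{align*}
\xi_1&\equiv-\tfrac1t\,dt&&\bmod dx,\\
\xi_2&\equiv-\tfrac12\ell\,dy&&\bmod dx,\ dt,\\
\xi_3&\equiv-\tfrac13\ell\,dp&&\bmod dx,\ dt,\ dy .
\end{align*}
Among $dx,dt,dy,dp$, the only non-zero $\tg$-product is that of $dp$ with itself. So Lemma~\ref{lem-count} applies with $\sigma=\nu$, and the holonomy algebra has dimension at least $10$. By (ii) it is contained in $\mathfrak g_2$, and by (F4) it equals $\mathfrak g_2$. As $\G$ is connected, the holonomy group is $\G$.
\end{proof}

\begin{example}
For analytic $f$, the solution \eqref{series} has, at $\vr=0$,
\[A_\vr=-\tfrac3{40}f_{pppp},\qquad B_\vr=-\tfrac1{40}(f_{ppp}+6h_y).\]
So the analytic ambient metric has holonomy $\G$ as soon as
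\[f_{pppp}\not\equiv0\qquad\text{or}\qquad(f_{ppp}+6h_y)(3f_{ppp}-62h_y)\not\equiv0 .\]
The second condition covers $f=p^3$ with constant $h$, from \cite{LN}, and $f=0$, $h=y$, from \cite{ALN}. In both cases $A\equiv0$, and they had required separate arguments.

If $h_y\equiv0$, the holonomy is $\G$ if and only if $f_{ppp}\not\equiv0$. Indeed, when $f_{ppp}\equiv0$ we have $A=B=0$, and by Lemma~\ref{lem-hess} the plane spanned by $dx$ and $dt$ is parallel.
\end{example}

\end{document}
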